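\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\title{A direct proof of the rate of convergence\\ of attractors for thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract:}
We give a short proof of the estimate of Arrieta and Santamar\'ia for the distance between the attractor of a reaction-diffusion equation in a thin $d$-dimensional channel and the attractor of its one dimensional limit. The proof uses neither inertial manifolds nor the theory of Morse-Smale systems. It also removes the logarithmic factor from their estimate, and the resulting rate is optimal.
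\par}

\section{Introduction}

This paper concerns the long time dynamics of the equation
\begin{equation}\label{eq-eps}
\left\{
\begin{aligned}
u_t-\Delta u+\mu u&=f(u)&&\text{in }Q_\eps,\\
\partial_\nu u&=0&&\text{on }\partial Q_\eps,
\end{aligned}
\right.
\end{equation}
where $\mu>0$, $f$ is dissipative, and $Q_\eps\subset\R^d$ is a channel of length one and thickness of order $\eps$. If its cross sections have measure $\eps^{d-1}g(x)$, the limit equation as $\eps\to0$ is
\begin{equation}\label{eq-0}
\left\{
\begin{aligned}
v_t-\tfrac1g(gv_x)_x+\mu v&=f(v)&&\text{in }(0,1),\\
v_x(0)=v_x(1)&=0.
\end{aligned}
\right.
\end{equation}
The two equations have global attractors $\A_\eps$ and $\A_0$. We ask how far apart these are when the equilibria of \eqref{eq-0} are hyperbolic.

Hale and Raugel \cite{HR} proved that $\A_\eps\to\A_0$ for $d=2$. Arrieta and Santamar\'ia \cite[Theorem 2.2]{AS} obtained, in every dimension,
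\begin{equation}\label{AS-estimate}
\dist_{H^1(Q_\eps)}(\A_0,\A_\eps)\le C\eps^{\frac{d+1}2}|\log\eps|.
\end{equation}
They construct inertial manifolds for three truncated equations and compare them by means of \cite{AS0,AS1}. They then show that the reduced systems are $C^1$ close, and conclude with Henry's transversality theorem \cite{Henry85} and the uniform Lipschitz shadowing property of maps near a finite dimensional Morse-Smale map \cite{Pilyugin}. We know of no other proof of \eqref{AS-estimate}. The same reduction is used for another singular perturbation in \cite{CP}. Arrieta, Carvalho and Takaessu \cite{ACT} dispense with inertial manifolds by constructing compatible subbundles in a Hilbert space. They obtain Lipschitz shadowing on the attractor and H\"older shadowing around it, which leads to H\"older bounds for the distance of attractors. For thin domains with a cusp, rates are derived from the convergence of local unstable manifolds in \cite{TLP}.

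We keep from \cite{AS} the idea of comparing attractors by shadowing, but we work directly in $L^2$. There are three steps.
\begin{enumerate}
\item The time one maps of \eqref{eq-eps} and \eqref{eq-0} differ by $O(\eps)$ after rescaling. This follows from Poincar\'e's inequality on the cross sections and the variation of constants formula.
\item Along a solution in $\A_0$, the adjoint linearized equation has no nonzero bounded solution. This follows by counting sign changes.
\item If a smooth compact map has the property in step 2, then a compact perturbation of size $\delta$ in the $C^0$ norm moves its bounded orbits by $O(\delta)$.
\end{enumerate}
The main saving is in step 3. Let $\cL$ be the linearized difference operator along a pseudo-orbit. A telescoping sum and a compactness argument bound $(\cL\cL^*)^{-1}$ in the supremum norm, and Schauder's theorem then produces the nearby orbit. No invariant manifolds or splittings are constructed, and the perturbed map is never differentiated.

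All three steps are proved in full. Beyond basic analysis, we use the standard facts on semilinear parabolic equations listed in Section \ref{setting}, Sturm's oscillation theorem and Schauder's theorem. The outcome is \eqref{AS-estimate} without the factor $|\log\eps|$.

Several ingredients are borrowed. Step 1 follows the pattern of Galerkin error estimates for nonsmooth data \cite{Thomee}. Step 2 is the transversality theorem of Henry \cite{Henry85} and Angenent \cite{Angenent} in adjoint form. We prove it by their method, using Dirichlet quotients as in \cite{FS}. The role of bounded adjoint solutions, and the use of compactness to obtain uniform estimates from the absence of bounded solutions, go back to \cite{SS,Mane,Palmer}. The right inverse $\cL^*(\cL\cL^*)^{-1}$ is the one used in least squares shadowing \cite{Wang}. Passing from a bounded right inverse to shadowing is standard, see \cite{Pilyugin} and \cite[Lemma 45]{Tikhomirov}. Treating a pseudo-orbit and a continuous perturbation together by Schauder's theorem is the idea of bi-shadowing \cite{DKKP}.

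The paper is arranged as follows. Section \ref{setting} contains the hypotheses, the main theorem and the notation. Step 1 occupies Sections \ref{elliptic} and \ref{maps}, and step 2 is Section \ref{linearized}. In Section \ref{distance} we prove the theorem and show that its rate is optimal. Step 3, which does not depend on the equations, is Appendix \ref{shadowing}.

\section{Setting of the problem and main result}\label{setting}

Our hypotheses are those of \cite{AS}. Let $d\ge2$ and let $B$ be the unit ball of $\R^{d-1}$. Consider
\[
Q=\{(x,y):0<x<1,\ y\in\Gamma_x\},\qquad Q_\eps=\{(x,\eps y):(x,y)\in Q\},
\]
where $\Gamma_x=\Phi_x(B)$ and $(x,z)\mapsto(x,\Phi_x(z))$ is a diffeomorphism of $(0,1)\times B$ onto $Q$, of class $C^1$ up to the boundary together with its inverse. We put $g(x)=|\Gamma_x|$.

The function $f\in C^2(\R)$ has a derivative of polynomial growth and, for some $M>0$,
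\begin{equation}\label{dissipative}
sf(s)\le0\qquad\text{for }|s|\ge M.
\end{equation}
An equilibrium $e$ of \eqref{eq-0} is \emph{hyperbolic} if $0$ is not an eigenvalue of the linearization at $e$. Functions of $x$ are regarded as functions of $(x,y)$ that do not depend on $y$, and $\dist_Y$ denotes the symmetric Hausdorff distance in a space $Y$.

\begin{theorem}\label{main}
If every equilibrium of \eqref{eq-0} is hyperbolic, there is a constant $C$ such that
\[
\dist_{H^1(Q_\eps)}(\A_0,\A_\eps)\le C\eps^{\frac{d+1}2},\qquad 0<\eps\le1.
\]
In particular, \eqref{AS-estimate} holds for $0<\eps\le\eps_0$, for any $\eps_0<1$.
\end{theorem}

From now on $C$ denotes constants independent of $\eps$. We carry \eqref{eq-eps} and $\A_\eps$ to the fixed domain $Q$ by rescaling $y$, without changing notation. Let $X=L^2(Q)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The functions of $x$ alone form a closed subspace $X_0=L^2((0,1),g\,dx)$, and the orthogonal projection onto it is
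\[
(Pu)(x)=\frac1{g(x)}\int_{\Gamma_x}u(x,y)\,dy .
\]
Let $A_\eps$ be the selfadjoint operator in $X$ associated with the form
\[
a_\eps(u,\varphi)=\int_Q\big(u_x\varphi_x+\eps^{-2}\nabla_yu\cdot\nabla_y\varphi+\mu u\varphi\big),\qquad u,\varphi\in H^1(Q).
\]
The restriction of $a_\eps$ to $H^1(0,1)$ does not depend on $\eps$. It defines in $X_0$ the operator $A_0v=-g^{-1}(gv')'+\mu v$ with Neumann conditions. The two equations become
\[
u_t+A_\eps u=f(u),\qquad v_t+A_0v=f(v).
\]
We write $\|u\|_\eps=a_\eps(u,u)^{1/2}=\|A_\eps^{1/2}u\|$. Up to constants depending only on $\mu$, the norm of $H^1(Q_\eps)$ corresponds under the rescaling to
\begin{equation}\label{scaling}
\eps^{\frac{d-1}2}\|\cdot\|_\eps .
\end{equation}
For $A=A_\eps$ or $A=A_0$, $t>0$ and $0\le\alpha\le1$, the spectral theorem gives
\begin{equation}\label{smoothing}
\|A^\alpha e^{-tA}\|\le t^{-\alpha},\qquad \|(I-e^{-tA})A^{-\alpha}\|\le t^\alpha .
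\end{equation}

By \eqref{dissipative} and the maximum principle, $|u|\le M$ on the attractors. Multiplying $f$ by a nonnegative cut-off function equal to $1$ near $[-M,M]$ preserves \eqref{dissipative}, so it changes neither the attractors nor the equilibria. As in \cite{AS}, we may therefore assume that \emph{$f$, $f'$ and $f''$ are bounded}.

The equations are then globally well posed in $X$ and $X_0$. We define maps $T_\eps,T_0:X\to X$ by
\[
T_\eps u_0=u(1)\ \text{ where }u(0)=u_0,\qquad T_0u_0=v(1)\ \text{ where }v(0)=Pu_0 .
\]
An \emph{orbit} of a map $T$ is a sequence $(u_n)_{n\in\Z}$ with $u_{n+1}=Tu_n$. A map is \emph{compact} if it is continuous and sends bounded sets to relatively compact sets. We use two standard facts, see \cite{Henry81,Hale}.
\begin{itemize}
\item[(F1)] For each $\eps\ge0$, $T_\eps$ is Lipschitz from $X$ to $H^1(Q)$, and hence compact in $X$. The attractor $\A_\eps$ is the union of the orbits of $T_\eps$ that are bounded in $X$.
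\item[(F2)] Equation \eqref{eq-0} is a gradient system. Consequently, if its equilibria are hyperbolic, each solution bounded on $\R$ converges in $H^1(0,1)$, and thus uniformly, to equilibria $e_\pm$ as $t\to\pm\infty$.
\end{itemize}

The geometry of $Q$ enters through two elementary formulas, valid for $\varphi\in C^1(\overline Q)$. The first is the transport formula
\begin{equation}\label{transport}
\frac d{dx}\int_{\Gamma_x}\varphi\,dy=\int_{\Gamma_x}\varphi_x\,dy+\int_{\partial\Gamma_x}\kappa\varphi\,d\sigma ,
\end{equation}
which is the divergence theorem for the field $(\varphi,0)$ between two sections. Here $(\nu_x,\nu_y)$ is the outer normal to the lateral boundary, and $\kappa=-\nu_x/|\nu_y|$ is bounded and continuous. Taking $\varphi=1$ shows that $g\in C^1[0,1]$, so that $D(A_0)\subset H^2(0,1)$. The second is
\begin{equation}\label{poincare}
\|\varphi-P\varphi\|_{L^2(\Gamma_x)}+\|\varphi-P\varphi\|_{L^2(\partial\Gamma_x)}\le C\|\nabla_y\varphi\|_{L^2(\Gamma_x)},
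\end{equation}
with $C$ independent of $x$. Indeed, the Poincar\'e and trace inequalities in $B$, transported by $\Phi_x$, give \eqref{poincare} with some constant $c$ in place of $P\varphi(x)$, and $|c-P\varphi(x)|\le C\|\varphi-c\|_{L^2(\Gamma_x)}$.

\section{Estimates of the elliptic operators}\label{elliptic}

We measure the difference between $A_0$ and $A_\eps$ by the operator
\[
R_\eps v=A_\eps^{-1/2}A_0v-A_\eps^{1/2}v,\qquad v\in D(A_0).
\]

\begin{lemma}\label{lem-elliptic}
For $u\in X$ and $v\in D(A_0)$,
\[
\|A_\eps^{-1/2}(I-P)u\|\le C\eps\|u\|,\qquad \|R_\eps v\|\le C\eps\|A_0^{1/2}v\| .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C^1(\overline Q)$. Then
\[
(A_\eps^{-1/2}(I-P)u,A_\eps^{1/2}\varphi)=(u,\varphi-P\varphi).
\]
Moreover $(A_0v,\varphi)=(A_0v,P\varphi)=a_\eps(v,P\varphi)$. Applying \eqref{transport} to $\varphi$ and to $1$, we get
\begin{align*}
(R_\eps v,A_\eps^{1/2}\varphi)=a_\eps(v,P\varphi-\varphi)
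&=\int_0^1gv'\,\big((P\varphi)'-P(\varphi_x)\big)\,dx\\
&=\int_0^1v'\int_{\partial\Gamma_x}\kappa\,(\varphi-P\varphi)\,d\sigma\,dx .
\end{align*}
By \eqref{poincare}, the two expressions are bounded by $C\|u\|\,\|\nabla_y\varphi\|$ and $C\|v'\|\,\|\nabla_y\varphi\|$. To finish, note that $\|\nabla_y\varphi\|\le\eps\|A_\eps^{1/2}\varphi\|$ and that the functions $A_\eps^{1/2}\varphi$ are dense in $X$.
\end{proof}

The commutator $(P\varphi)'-P(\varphi_x)$ is also the key term in the resolvent estimate of \cite[Appendix A]{AS}.

\section{Analysis of the time one maps}\label{maps}

We first compare $T_\eps$ with $T_0$, and then check that $T_0$ is smooth.

\begin{proposition}\label{prop-maps}
For all $u_0\in X$ we have $\|T_\eps u_0-T_0u_0\|_\eps\le C\eps(1+\|u_0\|)$.
\end{proposition}

\begin{proof}
Write $A=A_\eps$ and $K=1+\|u_0\|$. Let $u$ and $v$ be the solutions defining $T_\eps u_0$ and $T_0u_0$. Since $f$ is bounded, the variation of constants formula and \eqref{smoothing} give $\|A_0^\alpha v(s)\|\le CKs^{-\alpha}$ for $\alpha=\frac12,\frac34$ and $0<s\le1$. The same formula on $[s,1]$ then gives $\|A_0^{1/2}(v(s)-v(1))\|\le CKs^{-3/4}(1-s)^{1/4}$. By Lemma \ref{lem-elliptic},
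\begin{equation}\label{Rv}
\|R_\eps v(s)\|\le C\eps Ks^{-1/2},\qquad
\|R_\eps(v(s)-v(1))\|\le C\eps Ks^{-3/4}(1-s)^{1/4}.
\end{equation}

Let $w=u-v$. Integrating the derivative of $s\mapsto e^{-(t-s)A}w(s)$, we find
\begin{equation}\label{duhamel}
\begin{aligned}
w(t)={}&e^{-tA}(I-P)u_0+\int_0^te^{-(t-s)A}\big(f(u(s))-f(v(s))\big)\,ds\\
&+\int_0^tA^{1/2}e^{-(t-s)A}R_\eps v(s)\,ds .
\end{aligned}
\end{equation}
By \eqref{smoothing}, Lemma \ref{lem-elliptic} and \eqref{Rv},
\[
\|w(t)\|\le C\eps Kt^{-1/2}+C\int_0^t\|w(s)\|\,ds+C\eps K\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds .
\]
The last integral equals $\pi$, so Gronwall's inequality yields
\begin{equation}\label{wL2}
\|w(t)\|\le C\eps Kt^{-1/2},\qquad 0<t\le1 .
\end{equation}

Now apply $A^{1/2}$ to \eqref{duhamel} at $t=1$. The first term has norm at most $C\eps K$ by Lemma \ref{lem-elliptic}, and so does the second by \eqref{wL2}. The third becomes
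\[
(I-e^{-A})R_\eps v(1)+\int_0^1Ae^{-(1-s)A}R_\eps\big(v(s)-v(1)\big)\,ds .
\]
By \eqref{Rv}, its norm is at most $C\eps K\big(1+\int_0^1s^{-3/4}(1-s)^{-3/4}\,ds\big)\le C\eps K$.
\end{proof}

\begin{lemma}\label{lem-smooth}
The map $T_0:X\to X$ is Fr\'echet differentiable and $DT_0$ is globally Lipschitz. If $v$ is the solution defining $T_0u_0$, then $DT_0(u_0)\xi=h(1)$, where
\[
h_t+A_0h=f'(v)h,\qquad h(0)=P\xi .
\]
\end{lemma}

\begin{proof}
Since $H^1(0,1)\subset L^\infty(0,1)$, \eqref{smoothing} and duality give $\|e^{-tA_0}q\|\le Ct^{-1/2}\|q\|_{L^1}$. By Gronwall's inequality, the solution of
\begin{equation}\label{remainder}
r_t+A_0r=f'(v)r+q,\qquad r(0)=0,
\end{equation}
therefore satisfies $\|r(1)\|\le C\sup_{0\le t\le1}\|q(t)\|_{L^1}$.

Let $\tilde v$ be the solution defining $T_0\tilde u_0$, so that $\|\tilde v-v\|\le C\|\tilde u_0-u_0\|$ on $[0,1]$. For $\xi=\tilde u_0-u_0$, the function $r=\tilde v-v-h$ solves \eqref{remainder} with $|q|\le C|\tilde v-v|^2$. Hence $\|r(1)\|\le C\|\xi\|^2$, which proves differentiability.

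Next let $\xi$ be arbitrary, and define $\tilde h$ like $h$ with $\tilde v$ in place of $v$. Then $r=\tilde h-h$ solves \eqref{remainder} with $|q|\le C|\tilde v-v|\,|\tilde h|$. Hence $\|r(1)\|\le C\|\tilde u_0-u_0\|\,\|\xi\|$, which is the Lipschitz bound.
\end{proof}

\section{Bounded solutions of the linearized limit equation}\label{linearized}

In this section we consider
\begin{equation}\label{linear}
w_t+A_0w=c(t,x)w,\qquad t\in\R,
\end{equation}
with $c$ bounded and continuous. Its solutions belong to $H^1_{\rm loc}(\R;X_0)\cap L^2_{\rm loc}(\R;D(A_0))$.

Let $z(\varphi)\le\infty$ be the number of sign changes of $\varphi\in C[0,1]$. Sturm's oscillation theorem says that, for $b\in C[0,1]$, the eigenvalues of $A_0-b$ are simple and the $j$-th eigenfunction has exactly $j-1$ zeros, all simple and interior. The next lemma is also classical, see \cite{Matano}. We recall a proof because $g$ is only $C^1$.

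\begin{lemma}\label{lem-sturm}
If $w$ solves \eqref{linear}, then $z(w(t))$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $\tau>0$, $\varphi\in C[0,1]$ and $\zeta=(I+\tau A_0)^{-1}\varphi$. On each component $J$ of $\{\zeta\ne0\}$,
\[
\int_Jg\varphi\zeta=\int_Jg\big((1+\tau\mu)\zeta^2+\tau\zeta_x^2\big)>0 .
\]
So $\varphi$ has the sign of $\zeta$ somewhere in $J$, and $z(\zeta)\le z(\varphi)$. It follows that the Euler step $\varphi\mapsto(I+\tau A_0)^{-1}\big((1+\tau c(t,\cdot))\varphi\big)$ does not increase $z$ when $\tau\sup|c|<1$. The Euler scheme converges in $X_0$ as $\tau\to0$, and $z$ is lower semicontinuous on $C[0,1]$ for the norm of $X_0$.
\end{proof}

\begin{lemma}\label{lem-index}
Suppose that $c(t,\cdot)\to c_\pm$ uniformly as $t\to\pm\infty$, and that $A_0-c_\pm$ is invertible and has $m_\pm$ negative eigenvalues. If \eqref{linear} has a solution $w\not\equiv0$ with $\sup_{t\in\R}\|w(t)\|<\infty$, then $m_+<m_-$.
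\end{lemma}

\begin{proof}
Fix one of the two signs, and put $L=A_0-c_\pm$ and $\eta(t)=\|c(t,\cdot)-c_\pm\|_{L^\infty}$. Where $w(t)\neq0$, set
\[
\hat w=w/\|w\|,\qquad \Lambda=(L\hat w,\hat w),\qquad r=\|(L-\Lambda)\hat w\|\ge\dist(\Lambda,\sigma(L)).
\]
The function $\Lambda$, understood through the form of $L$, is locally absolutely continuous. Since $(L-\Lambda)\hat w\perp\hat w$, for almost every $t$ we have
\begin{equation}\label{quotient}
\Lambda'=2\Big((L-\Lambda)\hat w,\frac{w_t}{\|w\|}\Big)\le-2r^2+2r\eta\le\eta^2-r^2,
\qquad \big|(\log\|w\|)'+\Lambda\big|\le\eta .
\end{equation}

Clearly $\Lambda\ge\min\sigma(L)$. The eigenvalues of $L$ grow quadratically, so there are arbitrarily high levels whose distance to $\sigma(L)$ exceeds $\sup\eta$. By \eqref{quotient}, $\Lambda$ cannot cross such a level upwards. Thus $\Lambda$ is bounded in forward time, and $\|w\|$ cannot reach $0$ in finite time. Together with forward uniqueness, this shows that $w(t)\ne0$ for all $t$.

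Choose $\gamma>0$ with $\sigma(L)\cap(-2\gamma,2\gamma)=\emptyset$, and a half-line $J$, unbounded towards $\pm\infty$, on which $\eta\le\gamma/2$. On $J$ we have $\Lambda'\le-\gamma^2/2$ whenever $|\Lambda|\le\gamma$. This has the following consequences.
\begin{itemize}
\item For the sign $+$, we have $\Lambda>\gamma$ on $J$. Otherwise $\Lambda\le-\gamma$ for all large $t$, and $\|w(t)\|\to\infty$ as $t\to+\infty$ by \eqref{quotient}.
\item For the sign $-$, we have $\Lambda<-\gamma$ on $J$. Otherwise $\Lambda\ge\gamma$ for all sufficiently negative $t$, and $\|w(t)\|\to\infty$ as $t\to-\infty$.
\end{itemize}

In both cases $\Lambda$ is bounded on $J$. As $\eta\to0$, \eqref{quotient} provides times $t_k\to\pm\infty$ with $r(t_k)\to0$. Then $\hat w(t_k)$ is bounded in $H^2(0,1)$, and a subsequence converges in $C^1[0,1]$ to an eigenfunction of $L$, say the $j$-th, with eigenvalue $\lim\Lambda(t_k)$. By Sturm's theorem, $z(w(t_k))=j-1$ for large $k$ in this subsequence.

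For the sign $+$ the eigenvalue is positive, so $j-1\ge m_+$. For the sign $-$ it is negative, so $j-1<m_-$. Lemma \ref{lem-sturm} now gives $m_+<m_-$.
\end{proof}

We apply this lemma twice, once in each direction of time.

\begin{proposition}\label{prop-adjoint}
Assume that the equilibria of \eqref{eq-0} are hyperbolic, and let $(v_n)$ be a bounded orbit of $T_0$. Then the only bounded sequence in $X$ satisfying $\psi_n=DT_0(v_n)^*\psi_{n+1}$ for all $n\in\Z$ is $\psi=0$.
\end{proposition}

\begin{proof}
We have $v_n=v(n)$ for a bounded solution $v$ of \eqref{eq-0}. Let $e_\pm$ be its limits, given by (F2), and let $m(e)$ be the number of negative eigenvalues of $A_0-f'(e)$. By Lemma \ref{lem-smooth}, $\psi_n\in X_0$ and $\psi_n=\psi(n)$ for a bounded solution of the adjoint equation
\[
-\psi_t+A_0\psi=f'(v)\psi .
\]
Suppose $\psi\not\equiv0$. Lemma \ref{lem-index}, applied to $w(t)=\psi(-t)$ and $c(t)=f'(v(-t))$, gives $m(e_-)<m(e_+)$.

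In particular $e_-\ne e_+$, so the bounded function $w(t)=v(t+1)-v(t)$ is not identically zero. It solves \eqref{linear} with $c=\int_0^1f'(v+\theta w)\,d\theta$, and $c_\pm=f'(e_\pm)$. Lemma \ref{lem-index} now gives $m(e_+)<m(e_-)$, a contradiction.
\end{proof}

\section{Rate of convergence of the attractors}\label{distance}

\begin{proof}[Proof of Theorem \ref{main}]
By (F1), Lemma \ref{lem-smooth} and Proposition \ref{prop-adjoint}, the map $T=T_0$ satisfies the hypotheses of Appendix \ref{shadowing}. All the attractors lie in the ball of $X$ of radius $\rho=M|Q|^{1/2}$. By Proposition \ref{prop-maps},
\[
\|T_\eps u-T_0u\|\le\delta:=C\eps\qquad\text{for }\|u\|\le\rho+1 .
\]
For small $\eps$ we may therefore use Proposition \ref{prop-shadow} in two ways.
\begin{itemize}
\item A point $u_0\in\A_\eps$ lies on an orbit $(u_n)\subset\A_\eps$ of $T_\eps$, which is a $\delta$-pseudo-orbit of $T_0$. Taking $S=T_0$, we get an orbit $(v_n)$ of $T_0$ with $\sup_n\|u_n-v_n\|\le C\eps$.
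\item A point $v_0\in\A_0$ lies on an orbit $(v_n)\subset\A_0$ of $T_0$. Taking $S=T_\eps$, we get an orbit $(u_n)$ of $T_\eps$ with $\sup_n\|u_n-v_n\|\le C\eps$.
\end{itemize}
In both cases the new orbit is bounded, so $u_0\in\A_\eps$ and $v_0\in\A_0$. By Proposition \ref{prop-maps}, and because $T_0$ is Lipschitz from $X$ to $H^1(0,1)$,
\[
\|u_0-v_0\|_\eps\le\|T_\eps u_{-1}-T_0u_{-1}\|_\eps+\|A_0^{1/2}(T_0u_{-1}-T_0v_{-1})\|\le C\eps .
\]
So the Hausdorff distance for the norm $\|\cdot\|_\eps$ is at most $C\eps$ when $\eps$ is small.

The remaining values of $\eps\le1$ are covered by enlarging $C$, since \eqref{smoothing} gives $\|T_\eps u\|_\eps+\|T_0u\|_\eps\le C$ for $\|u\|\le\rho$. The theorem follows from \eqref{scaling}.
\end{proof}

The exponent cannot be improved. For the elliptic problem, this was indicated by a formal expansion in \cite[Section 4]{AS}.

\begin{proposition}\label{prop-sharp}
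In the situation of Theorem \ref{main}, suppose that $g'e'\not\equiv0$ for some equilibrium $e$ of \eqref{eq-0}. Then $\dist_{H^1(Q_\eps)}(\A_0,\A_\eps)\ge c\,\eps^{\frac{d+1}2}$ for some $c>0$ and all small $\eps$.
\end{proposition}

\begin{proof}
Choose $\varphi\in C_c^\infty(Q)$ with $(g'e'/g,\varphi)=-1$. By Theorem \ref{main} there are solutions $u^\eps$ in $\A_\eps$ with $u^\eps(0)\to e$ in $X$. By \eqref{wL2} and continuous dependence for \eqref{eq-0}, $u^\eps(t)\to e$ in $X$ for every $t\in[0,1]$. Testing the equation with $\varphi$ and using dominated convergence, we obtain
\begin{align*}
\eps^{-2}\int_0^1(\nabla_yu^\eps,\nabla_y\varphi)\,dt
&=(u^\eps(0)-u^\eps(1),\varphi)+\int_0^1\big[(u^\eps,\varphi_{xx})+(f(u^\eps)-\mu u^\eps,\varphi)\big]\,dt\\
&\longrightarrow(e''+f(e)-\mu e,\varphi)=1 .
\end{align*}
Hence $\|\nabla_yu^\eps(t)\|\ge c\eps^2$ for some $t$. For this $t$ and every $v\in\A_0$ we have $\|u^\eps(t)-v\|_\eps\ge c\eps$, because $\nabla_yv=0$. We conclude by \eqref{scaling}.
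\end{proof}

\begin{remark}
An example is $f(s)=(\mu+2\pi^2)s-s^3$ and $g(x)=1+\theta x$ with $\theta>0$ small. For $\theta=0$ this is the Chafee-Infante equation with Neumann conditions. It has five equilibria, all hyperbolic, and two of them are nonconstant. By compactness and the implicit function theorem, the same holds for small $\theta$.
\end{remark}

\appendix

\section{Appendix: Shadowing for compact maps}\label{shadowing}

Let $X$ be a real Hilbert space and let $T:X\to X$ be a compact differentiable map with $DT$ globally Lipschitz. Each $DT(u)$ is a compact operator, being the derivative of a compact map. We assume:
\begin{itemize}
\item[\bf(H)] For every bounded orbit $(u_n)$ of $T$, the only bounded sequence satisfying $\psi_n=DT(u_n)^*\psi_{n+1}$ for all $n\in\Z$ is $\psi=0$.
\end{itemize}
A \emph{$\delta$-pseudo-orbit} of $T$ is a sequence $u=(u_n)_{n\in\Z}$ with $\|u_{n+1}-Tu_n\|\le\delta$ for all $n$. We write $\|u\|_\infty=\sup_n\|u_n\|$.

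\begin{proposition}\label{prop-shadow}
For each $\rho>0$ there are $C,\delta_1>0$ with the following property. Let $0<\delta\le\delta_1$, let $u$ be a $\delta$-pseudo-orbit of $T$ with $\|u\|_\infty\le\rho$, and let $S:X\to X$ be a compact map with $\|Sw-Tw\|\le\delta$ for $\|w\|\le\rho+1$. Then $S$ has an orbit $\tilde u$ with $\|\tilde u-u\|_\infty\le C\delta$.
\end{proposition}

Given a pseudo-orbit $u$, we put $B_n=DT(u_n)$ and introduce the linearized operator and its formal adjoint,
\[
(\cL\xi)_n=\xi_n-B_{n-1}\xi_{n-1},\qquad(\cL^*\psi)_n=\psi_n-B_n^*\psi_{n+1}.
\]
We will look for the orbit in the form $u+\cL^*\psi$. This requires one linear estimate.

\begin{lemma}\label{lem-apriori}
For each $\rho>0$ there are $K,\delta_0>0$ such that
\[
\|\psi\|_\infty\le K\max_{n\in I}\|(\cL\cL^*\psi)_n\|
\]
for every $\delta_0$-pseudo-orbit $u$ with $\|u\|_\infty\le\rho$, every finite interval $I\subset\Z$, and every sequence $\psi$ that vanishes outside $I$.
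\end{lemma}

\begin{proof}
For any sequences $u$ and $\psi$, put $\xi=\cL^*\psi$, $p_n=(\psi_n,\xi_n)$ and $q_n=(\psi_n,(\cL\xi)_n)$. Since $B_{n-1}^*\psi_n=\psi_{n-1}-\xi_{n-1}$, we have two expressions for $q_n$:
\begin{align}
q_n&=\|\psi_n\|^2-(\psi_n,B_n^*\psi_{n+1})-(B_{n-1}^*\psi_n,\xi_{n-1}),\label{q1}\\
q_n&=p_n-p_{n-1}+\|\xi_{n-1}\|^2.\label{q2}
\end{align}

Suppose the lemma fails for $K=k$ and $\delta_0=1/k$, for every $k\ge1$. After normalizing and shifting indices, we have $\frac1k$-pseudo-orbits $u^k$ with $\|u^k\|_\infty\le\rho$ and sequences $\psi^k$ with
\[
\|\psi^k_0\|=\|\psi^k\|_\infty=1,\qquad |q_n^k|\le1/k\quad\text{for all }n\in\Z .
\]
The last bound holds outside the corresponding interval too, because there $\psi_n^k=0$.

Each $u_n^k$ is within $1/k$ of the image under $T$ of a fixed ball, and this image is relatively compact. Along a diagonal subsequence, therefore, $u_n^k\to u_n$ strongly and $\psi_n^k\rightharpoonup\psi_n$ weakly for every $n$. The limit $u$ is a bounded orbit of $T$, and $\|\psi\|_\infty\le1$. From now on $B_n$, $\xi_n$, $p_n$ and $q_n$ refer to these limits.

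Since $B_n^k\to B_n$ in norm and $B_n$ is compact, $(B_n^k)^*\psi_{n+1}^k\to B_n^*\psi_{n+1}$ strongly. So the last two terms of \eqref{q1} pass to the limit. If $\psi$ were zero, we would get $q_0^k\to1$, and hence $\psi\ne0$. Moreover, the weak lower semicontinuity of the norm gives $q_n\le0$ for all $n$. Summing \eqref{q2}, we obtain
\[
\sum_{n=-N}^{N-1}\|\xi_n\|^2\le p_{-N}-p_N\qquad\text{for all }N .
\]
The right side is bounded, so $\xi_n\to0$ as $|n|\to\infty$. But $|p_n|\le\|\xi_n\|$, so the right side tends to $0$. Thus $\cL^*\psi=\xi=0$, which contradicts {\bf(H)}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-shadow}]
Take $K,\delta_0$ from Lemma \ref{lem-apriori}. Let $\ell$ be the Lipschitz constant of $DT$, and put $C=3K\big(1+\sup_{\|w\|\le\rho}\|DT(w)\|\big)$. Choose $0<\delta_1\le\delta_0$ with $C\delta_1\le1$ and $\ell C^2\delta_1\le1$.

Fix $I=\{-N,\dots,N\}$, and identify $X^I$ with the sequences that vanish outside $I$. The operator $G\psi=(\cL\cL^*\psi)|_I$ is selfadjoint in the Hilbert space $X^I$, and it is bounded below by Lemma \ref{lem-apriori}. So it is invertible, and $\|G^{-1}\|\le K$ for the supremum norm.

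For $\psi\in X^I$ with $\|\psi\|_\infty\le3K\delta$, put $\xi=\cL^*\psi$, so that $\|\xi\|_\infty\le C\delta\le1$. Define
\[
F(\psi)_n=S(u_{n-1}+\xi_{n-1})-u_n-B_{n-1}\xi_{n-1},\qquad n\in I .
\]
Replacing $S$ by $T$ and $u_n$ by $Tu_{n-1}$, we see that
\[
\|F(\psi)\|_\infty\le\delta+\delta+\ell\|\xi\|_\infty^2\le3\delta .
\]
Thus $G^{-1}F$ maps the ball $\|\psi\|_\infty\le3K\delta$ of $X^I$ into itself. It is a compact map, because $S$ and the $B_n$ are compact and $I$ is finite. By Schauder's theorem it has a fixed point $\psi$. For $\tilde u^N=u+\cL^*\psi$, the equation $G\psi=F(\psi)$ reads
\[
\tilde u^N_n=S\tilde u^N_{n-1},\qquad |n|\le N,
\]
and we have $\|\tilde u^N-u\|_\infty\le C\delta$.

For $N\ge|n|$, the point $\tilde u_n^N$ lies in the image under $S$ of the ball of radius $\rho+1$, which is relatively compact. Letting $N\to\infty$ along a diagonal subsequence, we obtain the required orbit.
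\end{proof}

\end{document}
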